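\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath}

\newcommand{\eps}{\varepsilon}
\newcommand{\lcp}{\mathrm{lcp}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\LF}{\mathrm{LF}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newenvironment{proof}{\trivlist\item[]\emph{Proof}:}%
{\unskip\nobreak\hskip 1em plus 1fil\nobreak$\Box$
\parfillskip=0pt%
\endtrivlist}

\begin{document}

\title{A Simple Text Index with Sublinear Construction and Query Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Munro, Navarro, and Nekrich on
indexing and searching packed texts in sublinear time, with a slightly better
construction time. For a text of length $n$ over an alphabet of size $\sigma$,
the index occupies $O(n\sqrt{\log n\log\sigma})$ bits and takes
$O(n\log\sigma/\sqrt{\log n})$ deterministic time to build. It counts the
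occurrences of a pattern of length $q$ in time $O(q/\log_\sigma n+\log n)$, and
then lists them in time $O(\sqrt{\log n\log\sigma})$ each. We split the suffixes
into classes by position modulo $r=\Theta(\sqrt{\log_\sigma n})$ and store the
suffix array of just one class. A single binary search gives an approximate rank
in every class. Backward search carries each approximation to the stored class,
where it is cheap to correct. The proof needs no suffix trees, hashing, or
synchronizing sets, and it treats short, long, and periodic patterns alike.
\end{abstract}

\section{Introduction}
\label{sec:intro}

On a RAM with words of $\Theta(\log n)$ bits, a text $T[0..n-1]$ over the
alphabet $[0..\sigma-1]$ can be packed into $O(n/\log_\sigma n)$ words, and a
pattern $Q[0..q-1]$ into $O(1+q/\log_\sigma n)$ words. For small $\sigma$ one
may therefore hope to index $T$, and to search for $Q$, in less than constant
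time per symbol. A full suffix array \cite{MM93} is too large for this, as it
has $n$ entries.

Munro, Navarro, and Nekrich \cite[Thm.~1]{MNN17} were the first to reach both
goals with one index. It takes $O(n\sqrt{\log n\log\sigma})$ bits, counts in time
$O(q/\log_\sigma n+\log n)$, and locates an occurrence in time
$O(\sqrt{\log n\log\sigma})$. Their deterministic construction time is
\[
  O\!\left(\frac{n\,((\log\log n)^2+\sqrt{\log\sigma})}{\sqrt{\log_\sigma n}}\right)
  =O\!\left(\frac{n(\log\log n)^2}{\sqrt{\log_\sigma n}}
       +\frac{n\log\sigma}{\sqrt{\log n}}\right).
\]
In this paper we reprove that theorem, without the first term of the sum. Their
second trade-off and their external-memory results are not treated here.

\begin{table}[t]
\begin{center}
\footnotesize
\begin{tabular}{l|c|c|c|c}
Source & Construction & Space (bits) & Counting & Per occurrence\\
\hline
\cite{MNN17} & $t_0+n(\log\log n)^2/\sqrt{\log_\sigma n}$
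  & $n\sqrt{\log n\log\sigma}$ & $\log n$ & $\sqrt{\log n\log\sigma}$\\
\cite{MNN20} & $t_0$ & $n\log\sigma$ & $\log n\log_\sigma n$ & $\log n$\\
\cite{KK23} & $\min(n,t_0)$ & $n\log\sigma$ & $\log^\eps n$ & $\log^\eps n$\\
\hline
\textbf{Here} & $t_0$ & $n\sqrt{\log n\log\sigma}$ & $\log n$
  & $\sqrt{\log n\log\sigma}$\\
\end{tabular}
\end{center}
\caption{Asymptotic bounds of indexes with sublinear construction and search.
Here $t_0=n\log\sigma/\sqrt{\log n}$, $\eps>0$ is any constant, and the counting
column omits the common term $q/\log_\sigma n$.}
\label{tab:compar}
\end{table}

Table~\ref{tab:compar} shows the closest results. The proof in \cite{MNN17} uses
a sampled suffix tree with deterministic dictionaries and predecessor
structures, two-dimensional range searching, two implementations of ``suffix
jumps'' for different pattern lengths, and a separate index for very short
patterns. The conference version \cite{MNN20} saves space but has slower
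queries. Kempa and Kociumaka \cite{KK23} obtain stronger bounds than
\cite{MNN17}, and than we do; see \cite{KK26} for more recent trade-offs. Their
proof builds on string synchronizing sets \cite{KK19} and on prefix rank and
selection queries, and it handles periodic strings separately. What we offer is
a simpler argument. It has no cases on the text or the pattern, and the only
result it imports is the textbook construction of a suffix array with
longest-common-prefix queries.

Like evenly spaced sparse suffix trees \cite{KU96,KKS11} and the Geometric BWT
\cite{CHSTV15}, we store every $r$th suffix, and so we must search for $r$
alignments of the pattern. A binary search for each would cost a factor $r$ too
much. We instead view the index as an FM-index \cite{FM05} cut into a cycle of
$r$ residue classes. A backward step moves a rank from one class to the next,
and it never enlarges an error in that rank. Hence we can start from rough
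ranks, all obtained by one binary search, and take each of them once around the
cycle, correcting it when it passes the stored class. To our knowledge this way
of searching is new.

The ingredients are known, and we include their short proofs. Difference covers
were used for comparing suffixes in \cite{BK03,PT08,BGSV14}. Remembering the
longest match seen so far goes back to \cite{MM93}, and merging samples of sorted
lists is in the spirit of fractional cascading \cite{CG86}. Walking to a stored
suffix is standard \cite{FM05,GV05}. Our backward steps use a wavelet matrix
\cite{CNO15}, built by the method of \cite{BGKS15,MNV16,Shun16}. From
\cite{MNN17} we keep the value of $r$, the use of a difference cover to share the
reading of $Q$ among the alignments, and the idea of confining binary searches
to polylogarithmic ranges by sampling (also used in \cite{Tha26}).

\section{Preliminaries and Difference Covers}
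\label{sec:prelim}

We assume that $2\le\sigma\le n^{O(1)}$, that $q\ge1$, and that $n$ exceeds a
suitable constant. Strings are ordered lexicographically, and $\lcp(X,Y)$ is the
length of the longest common prefix of $X$ and $Y$. Let
\[
  b=\lceil\log_2(\sigma+3)\rceil,\qquad
  r=\left\lceil\sqrt{(\log_2 n)/b}\,\right\rceil,\qquad s=r^2 .
\]
Let $N$ be the least multiple of $s$ greater than $n$, and let $m=N/r$. Then
$s=\Theta(\log_\sigma n)$, $sb=\Theta(\log n)$, and
$rb=\Theta(\sqrt{\log n\log\sigma})$. In constant time we can thus read up to
$s$ consecutive $b$-bit symbols, or find the first mismatch between two such
blocks. All our lookup tables take $\sqrt n\log^{O(1)}n=o(m)$ time and space to
build, so we ignore their cost.

We add $1$ to every symbol of $T$ and $Q$ and repack them with $b$ bits per
symbol. By table lookup this takes time $O(n/s)$ and $O(1+q/s)$, respectively.
We then pad $T$ to length $N$ with the symbol $\sigma+1$. The symbols $0$ and
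$\sigma+2$ do not occur in $T$. From now on text positions are taken modulo $N$,
and the \emph{rotation} $T_p$ is the infinite string $T[p]\,T[p+1]\cdots$.

The padding forms a single run in the cyclic text, so rotations at different
positions differ within their first $N$ symbols. Since $Q$ contains no padding,
it occurs at $p$ in the original text exactly when it is a prefix of $T_p$.
Equivalently,
\begin{equation}
\label{eq:occ}
  Q^-<T_p<Q^+,
\end{equation}
where $Q^-$ is $Q$ followed by $r$ copies of $0$, and $Q^+$ is $Q$ followed by
$r$ copies of $\sigma+2$.

The following standard result combines linear-time suffix sorting, the LCP
array, and range minimum queries.

\begin{lemma}[\cite{KSB06,KLAAP01,BF00}]
\label{lem:sa}
Let $W$ be a string of integers in $[0..|W|^{O(1)}]$. In $O(|W|)$ deterministic
time and words of space we can build its suffix array, and a structure that
returns the $\lcp$ of any two suffixes of $W$ in constant time.
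\end{lemma}

Call a position $p$ \emph{marked} if $p\bmod r=0$ or $p\bmod s<r$. The marked
positions fill at most $2r$ residues modulo $s$, and these residues form a
difference cover:

\begin{lemma}
\label{lem:dc}
Given positions $x$ and $y$, we can find in constant time a shift
$0\le\delta<s$ such that $x+\delta$ and $y+\delta$ are both marked.
\end{lemma}
\begin{proof}
Let $e=(-x)\bmod r$ and write $y+e=ur+v$ with $0\le v<r$. Take
$\delta=e+r\cdot((-u)\bmod r)$. Then $x+\delta\equiv0\pmod r$ and
$y+\delta\equiv v\pmod s$.
\end{proof}

\section{Data Structure}
\label{sec:datastruc}

\emph{Class} $j$ consists of the $m$ positions $p$ with $p+j\equiv0\pmod r$.
Class numbers are taken modulo $r$. Let $S_j[0..m-1]$ list the positions of
class $j$ in increasing order of their rotations, and let $\rank_j(Y)$ be the
number of these rotations that are smaller than the string $Y$. Let
$B_j[k]=T[S_j[k]-1]$. For a symbol $c$ and $0\le k\le m$, the \emph{backward
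step} is
\[
  \LF_j(c,k)=|\{i: B_j[i]<c\}|+|\{i<k: B_j[i]=c\}| .
\]
Put $K=\lceil\log_2 n\rceil^2$. An integer $k\ge0$ is an \emph{estimate} of $x$
if $k\le x<k+K$.

\begin{lemma}
\label{lem:lf}
For every class $j$, symbol $c$, and string $Y$:
\begin{enumerate}
\item[(a)] $\rank_{j+1}(cY)=\LF_j(c,\rank_j(Y))$;
\item[(b)] $S_{j+1}[\LF_j(B_j[k],k)]=S_j[k]-1$ for $0\le k<m$;
\item[(c)] if $k$ is an estimate of $\rank_j(Y)$, then $\LF_j(c,k)$ is an
estimate of $\rank_{j+1}(cY)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The rotations of class $j+1$ are the strings $B_j[i]\,T_{S_j[i]}$. Such a string
is smaller than $cY$ exactly when $B_j[i]<c$, or when $B_j[i]=c$ and
$i<\rank_j(Y)$. This proves (a), and (b) is the case $c=B_j[k]$, $Y=T_{S_j[k]}$.
Part (c) follows from (a), because $\LF_j(c,k)$ grows by $0$ or $1$ when $k$
grows by $1$.
\end{proof}

Besides the packed text, the index has three components of $O(m)$ words each.
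\begin{enumerate}
\item The array $S_0$, and a structure that computes the $\lcp$ of two rotations
in constant time (Section~\ref{sec:compare}). No other array $S_j$ is stored.
\item A structure that computes any $B_j[k]$ or $\LF_j(c,k)$ in time $O(b)$
(Section~\ref{sec:steps}).
\item The \emph{merged sample} $M$. It lists the positions
$S_j[K-1],S_j[2K-1],\ldots$ of all the classes together, in increasing order of
their rotations. For every class $j$ and every $0\le g\le|M|$ we store the number
$C_j[g]$ of positions of class $j$ among the first $g$ entries of $M$. As
$|M|\le N/K$, these counters take $O(m)$ words.
\end{enumerate}
If exactly $g$ rotations in $M$ are smaller than $Y$, then
$C_j[g]=\lfloor\rank_j(Y)/K\rfloor$. Therefore
\begin{equation}
\label{eq:est}
  K\cdot C_j[g]\ \text{ is an estimate of }\ \rank_j(Y),
  \text{ for all classes $j$ at once.}
\end{equation}

\paragraph{Counting.}
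By \eqref{eq:occ}, the occurrences of $Q$ are the positions
\begin{equation}
\label{eq:answer}
  S_j[k]\qquad\text{with } 1\le j\le r \text{ and }
  \rank_j(Q^-)\le k<\rank_j(Q^+).
\end{equation}
To count them it suffices to compute the $r$ ranks of each $Z\in\{Q^-,Q^+\}$.
Write $Z_i=Z[i..]$ for $0\le i\le r$; the padding makes all these strings
nonempty. First we binary search $M$ for the number $g$ of its rotations that
are smaller than $Z_r$. Then, for each $j=1,\ldots,r$, we run the following
procedure.
\begin{quote}
\begin{tabbing}
\quad\=\kill
$k\leftarrow K\cdot C_j[g]$\\
\textbf{for} $i=r,r-1,\ldots,1$ \textbf{do}\\
\>\textbf{if} $i=j$ \textbf{then} $k\leftarrow\rank_0(Z_i)$, by binary search in
  $S_0[k..\min(k+K,m)-1]$\\
\>$k\leftarrow\LF_{j-i}(Z[i-1],k)$\\
\textbf{return} $k$
\end{tabbing}
\end{quote}
At the start of iteration $i$, the value $k$ is an estimate of
$\rank_{j-i}(Z_i)$. This holds for $i=r$ by \eqref{eq:est}, and
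Lemma~\ref{lem:lf}(c) preserves it. When $i=j$ the class is $0$, so the binary
search covers the right range and makes $k$ exact. It stays exact by
Lemma~\ref{lem:lf}(a), and the procedure returns $\rank_j(Z)$.

\paragraph{Reporting.}
To obtain $S_j[k]$ with $1\le j\le r$, we apply Lemma~\ref{lem:lf}(b) $r-j$
times. This leads to an index $k'$ in $S_r=S_0$, and $S_j[k]=S_0[k']+r-j$. The
time is $O(rb)$, which also pays for skipping empty ranges in \eqref{eq:answer}.

\paragraph{Analysis.}
Counting makes $2r^2$ backward steps, in total time $O(r^2b)=O(\log n)$. Its
binary searches make $O(\log n+r\log K)=O(\log n)$ comparisons, each between some
$Z_i$ and a rotation. By Lemma~\ref{lem:compare} in Section~\ref{sec:compare},
these take time $O(q/s+\log n)$ altogether. The space is
$O(m\log n)=O(n\sqrt{\log n\log\sigma})$ bits. Section~\ref{sec:construction}
builds the three components in time $O(m\sqrt b)=O(n\log\sigma/\sqrt{\log n})$.
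We thus obtain the following theorem, which contains \cite[Thm.~1]{MNN17}.

\begin{theorem}
\label{thm:main}
From a packed text of length $n$ over an alphabet of size $\sigma$, an index of
$O(n\sqrt{\log n\log\sigma})$ bits can be constructed in deterministic time
$O(n\log\sigma/\sqrt{\log n})$. For a packed pattern of length $q$, the index
counts the occurrences in time $O(q/\log_\sigma n+\log n)$, and afterwards lists
them in time $O(\sqrt{\log n\log\sigma})$ each.
\end{theorem}

\section{Comparisons}
\label{sec:compare}

For each marked residue $d\in[0..s-1]$, cut the first $2N$ symbols of $T_d$ into
blocks of $s$ symbols, and read each block as an integer of $O(\log n)$ bits. Let
$W$ be the concatenation of these sequences of integers. Its length is
$\Theta(m)$, and we store the structure of Lemma~\ref{lem:sa} for it.

A marked position $p=d+ks$, with $0\le k<N/s$, \emph{corresponds} to the suffix
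of $W$ that starts at block $k$ of the sequence for $d$, counting from $0$. This
suffix begins by spelling the first $N$ symbols of $T_p$, and distinct rotations
differ within $N$ symbols. So for marked positions $x\ne y$, the corresponding
suffixes are ordered as $T_x$ and $T_y$ are, and they share exactly
$\lfloor\lcp(T_x,T_y)/s\rfloor$ leading blocks.

\begin{lemma}
\label{lem:lcp}
For any positions $x\ne y$ we can compute $\lcp(T_x,T_y)$, and hence compare
$T_x$ with $T_y$, in constant time.
\end{lemma}
\begin{proof}
Take $\delta$ from Lemma~\ref{lem:dc} and compare the first $\delta$ symbols
directly. If they agree, continue from the marked positions $x+\delta$ and
$y+\delta$. One query on $W$ skips all the equal blocks, and the mismatch lies in
the next block.
\end{proof}

\begin{lemma}
\label{lem:compare}
Let $Z\in\{Q^-,Q^+\}$. Any $t$ comparisons, each between a string $Z_i$ with
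$0\le i\le r$ and a rotation, can be answered online in total time $O(t+q/s)$.
\end{lemma}
\begin{proof}
To compare $Z_i$ with $T_p$ we check the first $r-i$ symbols directly. If they
agree, it remains to compare $Z_r$ with $T_{p+r-i}$. So we may assume $i=r$. The
string $Z_r$ has length $q$ and its last symbol does not occur in $T$. Hence
$\lcp(Z_r,T_p)<q$, and the symbols after the common prefix decide the comparison.

We maintain a position $f$ and a length $\ell$ such that $Z_r$ and $T_f$ agree on
their first $\ell$ symbols; initially $f=\ell=0$. Given $p$, we compute
$\lambda=\lcp(T_f,T_p)$ by Lemma~\ref{lem:lcp}, with $\lambda=\infty$ if $f=p$.
If $\lambda<\ell$, then $\lcp(Z_r,T_p)=\lambda$. Otherwise $Z_r$ and $T_p$ agree
on their first $\ell$ symbols. We scan on from there, $s$ symbols at a time,
until the mismatch, and set $f\leftarrow p$ and $\ell\leftarrow\lcp(Z_r,T_p)$.
Every block of a scan except the last adds $s$ to $\ell$, which never decreases
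and stays below $q$.
\end{proof}

\section{Backward Steps}
\label{sec:steps}

The second component is the record of a radix sort. Give each position $p$ of
class $0$ an $rb$-bit \emph{key}, whose digit $j$ in base $2^b$ is $T[p-1-j]$,
for $0\le j<r$. Digits and bits are numbered from the least significant one.
Starting in the order of $S_0$, we sort the keys in passes $t=0,\ldots,rb-1$.
Pass $t$ stably moves the keys whose bit $t$ is $0$ in front of the others. Let
$V_t[0..m-1]$ list bit $t$ of the keys, in their order just before this pass. The
pass sends a key with index $k$ and bit $v$ to the index
\[
  F_t(v,k)=|\{i: V_t[i]<v\}|+|\{i<k: V_t[i]=v\}| .
\]
We store the bit vectors $V_t$, together with the number of ones in each prefix
whose length is a multiple of $\lfloor(\log_2 n)/2\rfloor$. With a table for
counting ones, we can then evaluate $F_t$ in constant time. The space is
$O(rb\cdot m/\log n)=O(m)$ words.

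\begin{lemma}
\label{lem:steps}
The values $B_j[k]$ and $\LF_j(c,k)$ can be computed in time $O(b)$.
\end{lemma}
\begin{proof}
Let $0\le j<r$. The $b$ passes $jb,\ldots,jb+b-1$ together sort the keys stably
by digit $j$. We claim that just before them, the key at index $k$ belongs to
position $S_j[k]+j$, so that its digit $j$ is $B_j[k]$. This is clear for $j=0$.
If it holds for $j$, then these passes move index $k$ to $\LF_j(B_j[k],k)$, and
Lemma~\ref{lem:lf}(b) gives the claim for $j+1$.

To read $B_j[k]$ we follow index $k$ through the $b$ passes: in pass $t$ we
record $v=V_t[k]$ and set $k\leftarrow F_t(v,k)$. To compute $\LF_j(c,k)$ we do
the same, but take the bits $v$ from $c$. This follows an imaginary key with
digit $c$, placed just after the first $k$ keys, and maintains the number of real
keys in front of it. After the stable sort that number is $\LF_j(c,k)$.
\end{proof}

\section{Construction}
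\label{sec:construction}

\paragraph{Sampled suffix array.}
We write down $W$ in time $O(m)$. Its symbols are bounded by
$n^{O(1)}=m^{O(1)}$, so Lemma~\ref{lem:sa} applies and takes time $O(m)$. Every
position of class $0$ is marked. We therefore obtain $S_0$ by scanning the suffix
array of $W$ and keeping the suffixes that correspond to these positions.

\paragraph{Bit vectors.}
We extract the keys in time $O(m)$ and run the passes in groups of
$a=\lceil\sqrt{\log_2 n}\,\rceil$; the last group may be shorter. At the start of
a group we have the keys in their current order. In time $O(m)$ we copy from each
key the $a$-bit \emph{field} that the group examines into a packed array, and we
run the passes of the group on this array alone.

A pass reads the array in chunks of $\lfloor(\log_2 n)/(2a)\rfloor$ fields. Given
a chunk and the bit examined, a table returns the bits to append to $V_t$. It
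also returns the packed subsequences of the fields in which that bit is $0$ and
$1$, with their lengths. We append these to two lists, which we concatenate at
the end of the pass. A pass thus takes time $O(ma/\log n)$, and all the passes of
the group take $O(ma^2/\log n)=O(m)$. One stable counting sort by the field then
puts the full keys in order for the next group, in time $O(m+2^a)=O(m)$.

There are $\lceil rb/a\rceil=O(\sqrt b)$ groups, so the total time is
$O(m\sqrt b)$. The prefix counts take a further $O(rb\cdot m/\log n)=O(m)$ time,
by table lookup.

\paragraph{Merged sample.}
The first two components let us obtain each of the at most $N/K$ entries of $M$
in time $O(rb)=O(\log n)$, as in reporting. We mergesort the entries using
Lemma~\ref{lem:lcp}, and fill the counters $C_j$ in one scan. The time is
$O((N/K)\log n+r)=O(m)$. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

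Sublinear construction and search can be obtained from one sparse suffix array, a
difference cover, the record of a radix sort, and a merged sample. The search
rests on the fact that backward steps do not enlarge errors, so one short binary
search per class makes all the ranks exact. The sampling rate
$r=\Theta(\sqrt{\log_\sigma n})$ is limited in two places: the period $r^2$ of the
difference cover must fit in $O(1)$ words, and the $O(r^2)$ backward steps must
fit in $O(\log n)$ time. We do not know an equally simple argument that reaches
the $O(n\log\sigma)$ bits of \cite{KK23} with the query times proved here.

\end{document}
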